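\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\crn}{\operatorname{cr}}

\title{A short construction of crossing-critical graphs\\
with prescribed average degree and crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salazar asked whether each rational $r\in(3,4)$ is the average degree of
infinitely many simple $k$-crossing-critical graphs for some $k$. Bokal
answered the question in a strong form: for every rational $r\in(3,6)$ and
every integer $k$ above a convex function of $r$, there are infinitely many
simple $3$-connected crossing-critical graphs with average degree $r$ and
crossing number $k$. His proof combines three families of graphs, and its
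hardest step determines the crossing number of staircase strips.

We give a short self-contained proof of this theorem. We start from a graph in
the M\"obius strip that has many redundant edges, which make its crossing number
easy to bound, and pass to a minimal subgraph. The resulting threshold on $k$ is
smaller than the original one for every $r$.
\end{abstract}

\section{Introduction}
\label{sc:introduction}

We write $\crn(G)$ for the crossing number of a graph $G$, and draw graphs on
the sphere or in the plane as convenient. The graph $G$ is
\DEF{$k$-crossing-critical} if $\crn(G-e)<k\le\crn(G)$ for all $e\in E(G)$, and
\DEF{crossing-critical} if this holds with $k=\crn(G)$.

The first infinite families of $3$-connected $k$-crossing-critical graphs are
due to \v{S}ir\'a\v{n} \cite{Si} and, for simple graphs, to Kochol \cite{K}.
Richter and Thomassen showed that a family of simple graphs of this kind cannot
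have minimum degree six \cite{RT}. Salazar realized every rational average
degree in $[4,6)$ and raised the problem of the smaller values.

\begin{question}[\cite{Sa}]
\label{qu:salazar}
Is every rational $r\in(3,4)$, for a suitable $k$, the average degree of
infinitely many simple $k$-crossing-critical graphs?
\end{question}

Pinontoan and Richter introduced tiles and used them to cover the interval
$(3\frac12,4)$ \cite{PR}. Bokal then obtained every rational $r\in(3,6)$,
together with every sufficiently large crossing number \cite{B}. His theorem is
our subject, and is stated below as Theorem~\ref{th:main}. Its original proof
extends the theory of tiles, builds a dense family and a sparse family of
critical graphs, and joins them to a third family by the zip product. The sparse
family rests on a long analysis of drawings of staircase strips, and the final
choice of seven parameters is verified in a computer algebra notebook \cite{Bn}.

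Several related results have appeared. Hlin\v{e}n\'y constructed almost planar
families with any rational average degree in $[3\frac15,6-\frac{8}{k+1})$
\cite{H}. Bokal, Chimani, and Lea\~nos proved that the crossing number is
additive over zip products of degree three \cite{BCL}. Bokal, Bra\v{c}i\v{c},
Der\v{n}\'ar, and Hlin\v{e}n\'y also prescribed the degrees that occur
frequently \cite{BBDH}, and Hern\'andez-V\'elez, Salazar, and Thomas excluded
average degree six \cite{HST}. To our knowledge, all previous proofs reach
average degrees near three through the staircase strips of \cite{B}.

The proof given here never analyzes a sparse critical graph directly. We
separate the vertices of degree larger than three by very long cubic walls, so
that a lower bound on the crossing number follows by counting. Then we delete
rungs from the walls for as long as the bound survives. This makes the remaining
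rungs critical, and one simple drawing shows that many of them remain. Their
exact number is unknown, but it does not matter: the graph contains two dense
strips whose lengths can be changed freely, and these correct the average degree.

Some ingredients are borrowed, although we prove what we use. Twisted strips with
vertices of degree four alternating between the two sides come from
\cite{K,B}. Finding an uncrossed piece and then counting twisted pairs of paths
is the method of \cite{PR,B}. Changing the length of a strip is an elementary
case of the reductions and expansions of Dvo\v{r}\'ak, Hlin\v{e}n\'y, and Mohar
\cite{DHM}. The crossing number is adjusted with copies of $K_{3,3}$, as in
\cite{B}.

Section~\ref{sc:bands} defines our graphs and draws them.
Section~\ref{sc:columns} contains the lower bound and the lemma on lengths of
strips. In Section~\ref{sc:twins} we raise the crossing number of a critical
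graph by one. The theorem is proved in Section~\ref{sc:main}, and
Section~\ref{sc:threshold} compares the two thresholds.

\section{Band graphs}
\label{sc:bands}

In this section, we encode graphs in the M\"obius strip by words and bound their
crossing numbers from above. Fix an integer $n\ge3$. There are two kinds of
letters. The \DEF{rung} $\rho_i$, $1\le i<n$, \DEF{uses} lines $i$ and $i+1$.
The \DEF{pinch} $[i,i']$, $1\le i<i'\le n$, uses lines $i,\ldots,i'$.

Given a word $w$, draw $n$ horizontal \DEF{lines} across a rectangle, number
them from the top, and place the letters of $w$ from left to right. For a rung,
put a vertex on each of its lines and join the two by a vertical edge, also
called a rung. For a pinch, pull its lines together into one vertex, also called
a pinch; see Figure~\ref{fg:frames}. Finally, glue the two vertical sides of the
rectangle along a \DEF{seam}, so that line $i$ continues as line $n+1-i$, and
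discard any closed curve without vertices. The result is the \DEF{band graph}
$G(w)$. Its edges other than rungs are \DEF{line edges}. By assigning each line
edge to its left end, we see that
\begin{equation}
\label{eq:count}
\begin{array}{l}
\mbox{a rung contributes $2$ vertices and $3$ edges,}\\
\mbox{a pinch on $d$ lines contributes $1$ vertex and $d$ edges.}
\end{array}
\end{equation}
The graph does not change if we swap two consecutive letters that have no line
in common, or if we move an initial part of $w$ to the end and turn it upside
down. Let $t(w)$ be the number of pairs of lines that are used by a common pinch
of $w$.

A \DEF{factor} of $w$ is a sequence $x$ of consecutive letters. The vertices of
these letters, with the edges that join them within the rectangle, form a
subgraph $G[x]$. The factor $x$ is \DEF{linked} if, for each $i<n$, some letter
of $x$ uses both lines $i$ and $i+1$. In this case $G[x]$ is connected and meets
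every line. Consequently,
\begin{equation}
\label{eq:linked}
\mbox{if a factor $y$ is disjoint from a linked factor $x$, then
$G(w)-V(G[y])$ is connected,}
\end{equation}
because every remaining vertex reaches $G[x]$ along a line without passing $y$.

\begin{lemma}
\label{lm:upper}
Let $w$ be a word.
\begin{enumerate}
\item[(i)] We have $\crn(G(w))\le\binom n2$, and
$\crn(G(w)-e)\le\binom{n-1}2$ for every line edge $e$.
\item[(ii)] If $w$ has a factor $xy$, where each of $x$ and $y$ consists of
pinches on pairwise disjoint sets of lines, then
$\crn(G(w))\le\binom n2-t(xy)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut the M\"obius strip along a vertical segment between two letters. Bend the
resulting rectangle in the plane until its ends face each other across a gap,
and reconnect the $n$ lines by straight segments in general position. The only
crossings are between these segments, at most one for each pair. The cut can be
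made through any line edge, so (i) follows.

For (ii), cut between $x$ and $y$. We can push all pinches of $x$ onto one side
of the gap and all pinches of $y$ onto the other. Then $t(xy)$ pairs of segments
have a common end, and these pairs do not cross.
\end{proof}

\section{Columns and walls in band graphs}
\label{sc:columns}

In this section, we study long repetitions of two kinds of words, called
\DEF{columns}. The first kind is the \DEF{staircase}
$S=\rho_1\rho_2\cdots\rho_{n-1}$. The second is a \DEF{zigzag}. It is given by
pinches $I_1,\ldots,I_m$, $m\ge2$, such that the last line of $I_h$ is the first
line of $I_{h+1}$, and the word lists the pinches of odd index followed by those
of even index.

The vertices of a column $Q$ form a path that descends from the first line used
by $Q$ to the last one, meeting the lines in order. In a factor $Q^3$, the first
and the third of these paths are joined along the first and the last line into a
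cycle, the \DEF{frame} of $Q^3$. In the rectangle, $G[Q^3]$ is a plane graph
bounded by its frame, and every edge that leaves $G[Q^3]$ starts on the first or
the third path. Put $M=3n^2$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=0.55cm,y=0.7cm]
\foreach \i in {0,1,2,3} {\draw (0,-\i)--(10,-\i);}
\foreach \c in {0,3,6} {\foreach \i in {1,2,3} {
  \draw (\c+\i,1-\i)--(\c+\i,-\i);
  \fill (\c+\i,1-\i) circle (2.2pt);
  \fill (\c+\i,-\i) circle (2.2pt);}}
\draw[line width=1.8pt] (1,0)--(1,-1)--(2,-1)--(2,-2)--(3,-2)--(3,-3)
  --(9,-3)--(9,-2)--(8,-2)--(8,-1)--(7,-1)--(7,0)--cycle;
\node at (5,-3.8) {(a)};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x=0.75cm,y=0.7cm]
\draw (0,0)--(7,0) (0,-1.5)--(7,-1.5) (0,-3)--(7,-3);
\draw (0,-0.75)--(1,0)--(2,-1.5)--(3,0)--(4,-1.5)--(5,0)--(6,-1.5)--(7,-0.75);
\draw (0,-2.25)--(1,-3)--(2,-1.5)--(3,-3)--(4,-1.5)--(5,-3)--(6,-1.5)--(7,-2.25);
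\foreach \c in {1,3,5} {
  \fill (\c,0) circle (2.2pt);
  \fill (\c,-3) circle (2.2pt);
  \fill (\c+1,-1.5) circle (2.2pt);}
\draw[line width=1.8pt] (1,0)--(2,-1.5)--(1,-3)--(5,-3)--(6,-1.5)--(5,0)--cycle;
\node at (3.5,-3.8) {(b)};
\end{tikzpicture}
\end{center}
\caption{A factor $Q^3$ and its frame, for (a) the staircase
$Q=\rho_1\rho_2\rho_3$ and (b) the zigzag $Q=[1,2][4,5][2,4]$.}
\label{fg:frames}
\end{figure}

\begin{lemma}
\label{lm:frame}
Let $Q$ be a column, and let $w$ have a factor $Q^M$ that is disjoint from some
linked factor. In any optimal drawing of $G(w)$ on the sphere, this $Q^M$
contains a factor $Q^3$ whose frame is uncrossed and bounds a disk whose
interior meets no vertex or edge outside $G[Q^3]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:upper}, fewer than $n^2$ edges are crossed. As $Q^M$ contains
$n^2$ disjoint frames, one of them, $C$, is uncrossed. The graph
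$G(w)-V(G[Q^3])$ is connected by (\ref{eq:linked}), so it lies on one side of
$C$, together with the edges that join it to $C$. Take the disk on the other
side.
\end{proof}

We call this disk the \DEF{free disk} of the frame.

\begin{lemma}
\label{lm:length}
Let $Q$ be a zigzag, and let $x$ and $y$ be words, one of which has a linked
factor. Then $\crn(G(xQ^ay))$ is the same for all $a\ge M$.
\end{lemma}
\begin{proof}
Let $a\ge M$, and apply Lemma~\ref{lm:frame} to an optimal drawing of
$G(xQ^ay)$. Erase all of $G[Q^3]$ except its frame. In the free disk, draw the
plane graph $G[Q^2]$ or $G[Q^4]$ instead, keeping the two descending paths of the
frame and subdividing its top and bottom sides as needed. No crossing is added,
so $\crn(G(xQ^{a\pm1}y))\le\crn(G(xQ^ay))$.
\end{proof}

The word $W=S^M$ is called a \DEF{wall}. The following theorem says that pinches
separated by walls cannot cooperate in saving crossings.

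\begin{theorem}
\label{th:lower}
Let $w=B_1WB_2W\cdots B_mW$, where $m\ge2$ and each $B_h$ is a word of pinches
with $t(B_h)\le s$. Then $\crn(G(w))\ge\binom n2-s$.
\end{theorem}
\begin{proof}
Take an optimal drawing on the sphere. Since walls are linked,
Lemma~\ref{lm:frame} gives a frame with a free disk in each wall. Each of these
disks avoids the other frames, so the disks are pairwise disjoint. Direct every
frame clockwise in the rectangle. Call it \DEF{positive} if its free disk lies
on its right in the drawing, and \DEF{negative} otherwise.

We may assume that two consecutive frames in the rectangle have opposite signs.
Indeed, if all signs agree, move $B_1W$ to the end of the word. This turns the
first frame upside down, which reverses its direction and its sign. Let $C$ and
$C'$ be two such frames, with $C$ on the left.

The lines give $n$ paths $P_1,\ldots,P_n$ from the right side of $C$ to the left
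side of $C'$. They also give $n$ paths $R_1,\ldots,R_n$ from the right side of
$C'$, across the seam, to the left side of $C$. These $2n$ paths are
edge-disjoint and avoid the interiors of the two free disks. No $P_i$ shares a
vertex with any $R_\ell$. Only one word $B_h$ lies between $C$ and $C'$, so at
least $\binom n2-s$ of the pairs $\{P_i,P_{i'}\}$ are vertex-disjoint.

\smallskip
\textbf{Claim:} \textsl{If $P_i$ and $P_{i'}$ are vertex-disjoint, then for every
$\ell$ two of the paths $P_i,P_{i'},R_\ell$ cross.} Let $i<i'$. The ends of the
paths occur in the cyclic order $(P_i,P_{i'},R_\ell)$ along $C$, and in the
opposite order along $C'$. The signs of $C$ and $C'$ differ, so these orders
become equal when both cycles are traversed with their free disks on the right.
But three disjoint arcs joining two disjoint disks on the sphere meet the
boundaries, so traversed, in opposite cyclic orders. This proves the claim.

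\smallskip
Choose $R_\ell$ with the least number $c$ of crossings with
$P_1\cup\dots\cup P_n$. Then there are at least $nc$ crossings between the two
families of paths. The path $R_\ell$ crosses at most $c$ of the paths $P_i$, and
these belong to at most $(n-1)c$ pairs. By the claim, every other
vertex-disjoint pair $\{P_i,P_{i'}\}$ has a crossing of its own. Hence the
drawing has at least
\[
nc+\binom n2-s-(n-1)c\ \ge\ \binom n2-s
\]
crossings.
\end{proof}

\section{Twin vertices and criticality}
\label{sc:twins}

Let $z$ be a vertex of degree three in a graph $G$, with neighbors
$z_1,z_2,z_3$. To \DEF{add a twin} of $z$, subdivide each edge $zz_i$ by a
vertex $y_i$, and join a new vertex $z'$ to $y_1,y_2,y_3$. This adds four
vertices, all of degree three, and six edges. The operation is the zip product
with $K_{3,3}$, so the next lemma is known \cite{B,BCL}. This special case has a
direct proof.

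\begin{lemma}
\label{lm:twin}
Let $G$ be a simple $3$-connected crossing-critical graph, and let $G'$ arise
from $G$ by adding a twin. Then $G'$ is simple, $3$-connected, and
crossing-critical, and $\crn(G')=\crn(G)+1$.
\end{lemma}
\begin{proof}
It is standard that a simple $3$-connected graph remains so when two distinct
edges are subdivided and the new vertices are joined \cite{BG}. We obtain $G'$ by
doing this first to $zz_1$ and $zz_2$, and then to $y_1y_2$ and $zz_3$.

Let $H$ be the copy of $K_{2,3}$ on $z,z',y_1,y_2,y_3$. In every drawing of $G'$
some edge of $H$ is crossed. Otherwise the connected graph $G-z$ would lie in
one face of $H$ incident with all of $y_1,y_2,y_3$, and there is no such face.
Deleting whichever of $z,z'$ is incident with the crossed edge leaves a drawing
of a subdivision of $G$ with fewer crossings. Thus $\crn(G')\ge\crn(G)+1$.

Conversely, in any drawing of $G$ or of $G-e$, we can draw $H$ in a small disk
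around $z$ with one additional crossing. By symmetry, this crossing can be put on
any prescribed edge of $H$. Hence $\crn(G')\le\crn(G)+1$, and
$\crn(G'-e)\le\crn(G)$ for $e\in E(H)$. Any other edge $e$ of $G'$ corresponds to
an edge of $G$, with $y_iz_i$ corresponding to $zz_i$, and satisfies
$\crn(G'-e)\le\crn(G-e)+1\le\crn(G)$.
\end{proof}

\section{The main construction}
\label{sc:main}

\begin{theorem}
\label{th:main}
There is a convex continuous function $f:(3,6)\to\mathbb R^+$ with the following
property. For every rational $r\in(3,6)$ and every integer $k\ge f(r)$,
infinitely many simple $3$-connected crossing-critical graphs have average
degree $r$ and crossing number $k$.
\end{theorem}
\begin{proof}
We take
\[
f(r)=\frac12\left(13+\frac{24}{6-r}+\frac{7}{4(r-3)}\right)^2,
\]
which is convex because it is half the square of a positive convex function. Set
\[
j=\left\lceil\frac{2}{6-r}\right\rceil,\qquad
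n=12j+\left\lceil\frac{7}{4(r-3)}\right\rceil,\qquad
s=9j-3,\qquad k_0=\binom n2-s.
\]
Then $s<n-1$ and $k_0<n^2/2<f(r)\le k$. Let $u$ be the pinch $[n-1,n]$, and let
$K$ and $L$ be the zigzags given by the following pinches:
\begin{align*}
K:&\quad [1,2],\ \ [2i,2i+2]\ \mbox{ for } 1\le i\le 2j-1,\ \ [4j,4j+1];\\
L:&\quad [1,2],\ \ [2i,2i+2]\ \mbox{ for } 1\le i\le 3j-2,\ \ [6j-2,6j-1],\ \ [6j-1,6j].
\end{align*}
Each pinch of $K$ is contained in the pinch of $L$ with the same index, and
$t(L)=s$. Hence, for any $N\ge3$, Theorem~\ref{th:lower} shows that the band
graph of
\[
K^M\,(LWuW)^N\,L^M\,W
\]
has crossing number at least $k_0$.

Among the words that arise from this one by deleting rungs and whose band graphs
still have crossing number at least $k_0$, choose a shortest one. Write it as
$w_{M,M}$, where
\[
w_{a,b}=K^a\,F_1\cdots F_N\,L^b\,W'.
\]
Here $F_h$ is what remains of the $h$-th factor $LWuW$, and $W'$ is what remains
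of the last wall. From now on $a,b\ge M$.

\smallskip
\textbf{Claim 1:} \textsl{Both walls of each $F_h$ retain a rung $\rho_i$ for
every $i$ with $6j\le i\le n-2$. In particular, $F_h$ is linked.}

Such a wall lies between a copy of $L$, which uses only lines up to $i$, and a
copy of $u$, which uses only lines after $i$. If the wall has no $\rho_i$, then
each of its rungs also stays within one of these two sets of lines. Letters from
different sets can be swapped, so we can make $L$ and $u$ consecutive in
$w_{M,M}$. Apply Lemma~\ref{lm:upper}(ii) to the odd and the even part of $L$,
with $u$ added to the adjacent part. It gives
$\crn(G(w_{M,M}))\le\binom n2-(s+1)<k_0$, a contradiction.

\smallskip
\textbf{Claim 2:} \textsl{The graph $G(w_{a,b})$ is crossing-critical with
crossing number $k_0$.}

By Lemma~\ref{lm:length}, its crossing number equals that of $G(w_{M,M})$, so it
is at least $k_0$. It is at most $k_0$ by Lemma~\ref{lm:upper}(ii) applied to
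$L$. Deleting a line edge leaves crossing number at most
$\binom{n-1}2=\binom n2-(n-1)<k_0$. Deleting a rung leaves a subdivision of the
band graph of the word without that letter. Some $F_h$ is still linked in this
word, so Lemma~\ref{lm:length} reduces us to $a=b=M$. There the crossing number
is below $k_0$ by the choice of $w_{M,M}$.

\smallskip
\textbf{Claim 3:} \textsl{Let $J$ be a set of at least two lines of
$G(w_{a,b})$ that run to the right from a pinch $p$ to a pinch $q$, making less
than a full turn. Then some letter between $p$ and $q$ uses both a line in $J$
and a line not in $J$.}

If $p$ is a copy of $u$, the next wall contains $\rho_{n-2}$ by Claim~1, and this
letter will do. In $K$ and $L$, every pinch shares all its lines but at most one
with its \DEF{neighbors}, the pinches of adjacent index in the same zigzag, and
it shares just one line with each. So if $p$ or $q$ lies in a zigzag, one of its
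neighbors uses a line in $J$ and a line not in $J$. If $p$ has odd index, its
neighbors follow it and precede $q$, and we are done.

If $p$ has even index, then $J\subseteq\{2,\ldots,6j\}$. Beyond the seam these
lines have numbers strictly between $6j$ and $n$, and no pinch uses two such
lines. Thus $q$ comes before the seam and lies in a later zigzag. It shares two
lines with $p$, so it has the same even index, and its neighbors lie between $p$
and $q$.

\smallskip
\textbf{Claim 4:} \textsl{The graph $G(w_{a,b})$ is simple and $3$-connected.}

Every line meets every $F_h$, so there are no loops. Let $p$ and $q$ be distinct
vertices, and choose $F_h$ containing neither. Regard the lines as $n$ paths
that leave $F_h$ to the right and return to it from the left, and assume that
$p$ does not come after $q$ on this round. Two parallel edges $pq$ would be line
edges from $p$ to $q$, contrary to Claim~3.

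Suppose that $G(w_{a,b})-\{p,q\}$ has a component $Y$ other than the one
containing $G[F_h]$, and let $J$ be the set of lines that meet $Y$. Each line in
$J$ passes through both $p$ and $q$, and its vertices in $Y$ are exactly those
strictly between them. A letter between $p$ and $q$ that uses a line in $J$
therefore has all its vertices in $Y$, and uses only lines in $J$. Such a letter
exists because $Y$ is nonempty. Hence $|J|\ge2$, so $p$ and $q$ are pinches, and
Claim~3 is contradicted again.

\smallskip
The ends of rungs have degree three, so we can add $k-k_0$ twins to
$G(w_{a,b})$. By Lemma~\ref{lm:twin}, the resulting graph $G_{a,b}$ is simple,
$3$-connected, and crossing-critical, and has crossing number $k$. It remains to
choose $a$ and $b$.

By (\ref{eq:count}), the numbers of vertices and edges of $G_{a,b}$ form the
vector $a\kappa+b\lambda+\nu_N$, where
\[
\kappa=(2j+1,\ 6j+1),\qquad \lambda=(3j+1,\ 9j),
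\]
and $\nu_N$ counts the contribution of $F_1,\ldots,F_N$, of $W'$, and of the
twins. Define the \DEF{weight} of a vector by $\varphi(v,e)=2e-rv$. Average
degree $r$ means weight zero. The choice of $j$ gives
\[
\varphi(\kappa)=(6-r)(2j+1)-4>0.
\]
A rung has weight $-2(r-3)$ and a twin has weight $-4(r-3)$. The words $L$ and
$u$ have weights less than $9j-3$ and $1$, respectively. By Claim~1 and the
choice of $n$, the weight of each $F_h$ is therefore less than
\[
9j-2-4(r-3)(n-1-6j)\ \le\ 9(j-1)-4(r-3)(6j-1).
\]
The right side is negative: this is clear for $j=1$, and $j\ge2$ implies $r>4$.
It follows that $\varphi(\nu_N)\to-\infty$ as $N\to\infty$.

The vectors $\kappa$ and $\lambda$ have determinant $-1$, so
$\nu_N=a'\kappa+b'\lambda$ for some integers $a',b'$. Let $d\ge1$ be the
denominator of the rational number $\varphi(\lambda)/\varphi(\kappa)$; it does
not depend on $N$. Choose $b$ with $M\le b<M+d$ such that $d$ divides $b+b'$.
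Then
\[
a=-a'-(b+b')\frac{\varphi(\lambda)}{\varphi(\kappa)}
\]
is an integer, and $a\varphi(\kappa)+b\varphi(\lambda)+\varphi(\nu_N)=0$. Since
$b$ is bounded, this equation shows that $a\ge M$ for all large $N$. For each
such $N$, the graph $G_{a,b}$ has average degree $r$ and more than $N$ vertices,
so we obtain infinitely many graphs.
\end{proof}

As in \cite{B}, convexity gives a common threshold $\max\{f(r_1),f(r_2)\}$ for
all rational numbers in a closed interval $[r_1,r_2]\subset(3,6)$.

\section{The threshold on the crossing number}
\label{sc:threshold}

Put $A=1/(6-r)$ and $B=1/(r-3)$. The proof in \cite{B} uses the function
\[
f_0(r)=240+512A^2+224A+\tfrac{25}{16}B^2+40B.
\]
Since $3AB=A+B$, our function expands to
\[
f(r)=\tfrac{169}{2}+288A^2+326A+\tfrac{49}{32}B^2+\tfrac{147}{4}B.
\]
The inequality $102A\le51A^2+51$ now shows that $f(r)<f_0(r)$ throughout
$(3,6)$. Thus Theorem~\ref{th:main} covers every pair $(r,k)$ covered in
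\cite{B}.

What we give up is an explicit description of the graphs, because the surviving
rungs are determined by a minimal choice. We have also not tried to optimize
$f$. Near six, the graphs of \cite{H} need only a threshold linear in $1/(6-r)$.
Near three, both $f$ and $f_0$ are quadratic in $1/(r-3)$, and we do not know
whether this is necessary.

\begin{question}
Does Theorem~\ref{th:main} hold for a function with $f(r)=o\bigl((r-3)^{-2}\bigr)$
as $r\to3$?
\end{question}

\end{document}
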